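# A Short Proof of Second Order Correctness of the Perturbation Bootstrap in Regression M-Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\bar\beta_n$ be an M-estimator in the linear model $y_i=x_i^\top\beta+\epsilon_i$ with known design vectors and independent errors. Das and Lahiri showed that a suitably studentized perturbation bootstrap approximates the law of the studentized $\bar\beta_n$ with uniform error $o_p(n^{-1/2})$. We give a short, self-contained proof. A single argument treats the sample and the bootstrap, whether or not the errors are identically distributed. Its main step is to delete a sparse random set of bounded terms from the random factor that multiplies the score. This hardly moves the pivot, but makes it conditionally affine in the corresponding scores. No Edgeworth theorem is quoted and no cumulants are computed. The two expansions agree because four moments of the perturbing variable equal one. The proof also needs fewer assumptions than the original one.

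**Keywords:** M-estimation, perturbation bootstrap, second order correctness, studentization, Edgeworth expansion, Lindeberg's method.

## 1. Introduction

Suppose that the responses $y_1,\dots,y_n$ follow the model
$$y_i=x_i^\top\beta+\epsilon_i,\qquad i=1,\dots,n,\tag{1.1}$$
with non-random $x_i\in\mathbb R^p$, independent errors $\epsilon_i$ and fixed $p$. Given a score function $\psi$, the M-estimator $\bar\beta_n$ is a root of
$$\sum_{i=1}^n x_i\,\psi(y_i-x_i^\top t)=0.\tag{1.2}$$
A bootstrap approximation to the law of a pivot is *second order correct* if its uniform error is $o_p(n^{-1/2})$.

Resampling of residuals in (1.1) was studied by Freedman (1981). Lahiri (1992) derived Edgeworth expansions for regression M-estimators and proved second order correctness of residual-based schemes for independent and identically distributed (IID) errors. For heteroscedastic errors, Wu (1986) proposed the wild bootstrap. That its multipliers should have second and third moments equal to one is due to Liu (1988); see also Mammen (1993).

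Jin, Ying and Wei (2001) proposed attaching random weights to the objective function. Das and Lahiri (2019), referred to below as DL, found that this perturbation bootstrap is not in general second order correct under the usual studentization. Their main result, Theorem 4.3, says that it becomes so once the weights enter the studentizing factor. Their Theorem 5.1 extends this to non-IID errors.

DL reduce the pivot to a quadratic function of a vector of normalized sums, using Fuk–Nagaev inequalities. They expand the joint law of that vector through Theorem 20.6 of Bhattacharya and Rao (1986) and lemmas of Lahiri (1992). They then transform the expansion as in Bhattacharya and Ghosh (1978), and compute and compare the coefficients. The details, and the whole non-IID proof, are in a supplement. We know of no other proof of these theorems.

Here both theorems are proved together, in three steps.

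1. Up to a negligible error, each pivot is $M(V)U$. Here $U$ is the normalized score, $V$ is a vector of centered averages and $M$ is a smooth matrix function. We never expand $M$ explicitly.
2. We delete from $V$ a random fraction, about $(\log n)^{-6}$, of its bounded terms. The characteristic function of the pivot is then negligible beyond frequency $(\log n)^6$. Only smooth test functions remain, and Lindeberg's replacement handles those.
3. The resulting expansion is a continuous function of one vector of moments. The bootstrap replaces that vector by its empirical version.

The tools are Taylor's formula, the contraction principle, Fourier inversion, Bernstein's inequality and the weak law of large numbers. The law of $V$ need not be smooth, non-degenerate or asymptotically normal, so the work of securing these properties disappears.

Several ingredients have a history. The replacement method is Lindeberg's (1922), and its iteration goes back to Bergström (1951). Cattaneo, Masini and Underwood (2026) use replacement to couple multiplier bootstrap sums. Treating numerator and studentizer on different scales, to save moments, is familiar from work on Student's statistic and self-normalized sums: see Hall (1987), Bloznelis and Putter (2003), Hall and Wang (2004) and Das (2026). Bounding a characteristic function by conditioning on most of the sample is standard for symmetric statistics, where Cramér's condition is likewise put on the linear part; see Callaert, Janssen and Veraverbeke (1980) and Bentkus, Götze and van Zwet (1997). Step 2 is a variant of that idea. It creates conditional smoothness of the kind that Bai and Rao (1991) and Wei, Hu and Bai (2025) assume.

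Section 2 describes the bootstrap and Section 3 lists the assumptions. Sections 4 and 5 state the results for IID and non-IID errors. Section 6 contains the complete proofs, and Section 7 concludes.

## 2. Description of the Perturbation Bootstrap

Let $G_1^*,\dots,G_n^*$ be IID, non-negative and non-degenerate, with mean $\mu$, and independent of the errors. The bootstrap estimator $\beta_n^*$ is a root of
$$\sum_{i=1}^n x_i\,\psi(y_i-x_i^\top t)\,G_i^*=0.\tag{2.1}$$
We write $P_*$ for probability given the data. Put $\bar\epsilon_i=y_i-x_i^\top\bar\beta_n$, $\epsilon_i^*=y_i-x_i^\top\beta_n^*$ and
$$\bar A_{1n}=\frac1n\sum x_ix_i^\top\psi'(\bar\epsilon_i),\qquad \bar A_{2n}=\frac1n\sum x_ix_i^\top\psi^2(\bar\epsilon_i).$$

The equations may have several roots. The results concern the root of (1.2) near $\beta$ and, as in Proposition 4.1 of DL, the root of (2.1) near $\bar\beta_n$. Proposition 4.1 below shows that these exist and are unique. For a convex objective function they are therefore the minimizers. Where an estimator or pivot is undefined, it may be given any value.

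## 3. Assumptions

Let $|\cdot|$ be the Euclidean or operator norm. Square roots of matrices are the symmetric ones. Let $\Phi$ and $\phi$ be the standard normal law and density on $\mathbb R^p$. Fix a class $\mathscr B$ of Borel sets with
$$\sup_{B\in\mathscr B}\Phi\big((\partial B)^\varepsilon\big)=O(\varepsilon)\qquad(\varepsilon\downarrow0),\tag{3.1}$$
where $(\partial B)^\varepsilon$ is the $\varepsilon$-neighborhood of the boundary. Define
$$A_n=\frac1n\sum x_ix_i^\top,\qquad A_{1n}=\frac1n\sum x_ix_i^\top E\psi'(\epsilon_i),\qquad A_{2n}=\frac1n\sum x_ix_i^\top E\psi^2(\epsilon_i),$$
and the envelopes
$$k=\big(1+\psi^2+\psi'^2+|\psi''|\big)^{1/2},\qquad K_i(e)=(1+|x_i|)^3\,k(e)^2.$$
We use the following conditions.

**(C.1)** $\psi$ is twice differentiable, and $|\psi''(s)-\psi''(t)|\le C|s-t|^\alpha$ for some $\alpha\in(0,1]$.

**(C.2)** $E\psi(\epsilon_i)=0$ for all $i$, and $n^{-1}\sum EK_i(\epsilon_i)^q=O(1)$ for some $q\in(3/2,2]$.

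**(C.3)** The inverses of $A_n$, $A_{1n}$ and $A_{2n}$ exist and are bounded for large $n$.

**(C.4)** (i) $EG_1^{*3}<\infty$. (ii) $E(G_1^*-\mu)^2=\mu^2$ and $E(G_1^*-\mu)^3=\mu^3$. (iii) $\sup_{|t|\ge1}|Ee^{\mathrm itG_1^*/\mu}|<1$.

**(C.5)** $\limsup_{i\to\infty}\sup_{|t|\ge1}|Ee^{\mathrm it\psi(\epsilon_i)}|<1$.

These follow from the hypotheses of either theorem of DL, whose labels (A.1)–(A.8) we use in checking this. Condition (C.1) follows from (A.1), and (C.4)(i),(ii) are (A.5)(i),(ii). Both theorems assume centered scores and that $A_n$ has a positive definite limit.

*IID errors.* Condition (A.2)(iii) includes $\sum|(nA_n)^{-1/2}x_i|^{6+2\alpha}=O(n^{-2-\alpha})$, so $n^{-1}\sum|x_i|^6=O(1)$. Condition (A.3)(ii) says that $Ek(\epsilon_1)^4<\infty$. Hence (C.2) holds with $q=2$. By (A.3)(i), $E\psi'(\epsilon_1)$ and $E\psi^2(\epsilon_1)$ are non-zero, which gives (C.3).

*Non-IID errors.* Conditions (A.2)(iii)″ and (A.3)(ii)″ bound $n^{-1}\sum|x_i|^{12}$ and $n^{-1}\sum Ek(\epsilon_i)^6$. Hölder's inequality gives (C.2) with $q=12/7$, and (A.8) gives (C.3).

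*Cramér conditions.* DL assume Cramér's condition for $(G_1^*-\mu,(G_1^*-\mu)^2)$ and for $(\psi,\psi',\psi^2)(\epsilon_i)$. In the non-IID case the latter has the uniform form of (C.5). Setting all frequencies but the first to zero gives (C.4)(iii) and (C.5). For a single law we use here that a characteristic function of modulus one at some $t\ne0$ has modulus one at all multiples of $t$.

## 4. Main Results

The first statement does not require identically distributed errors.

**Proposition 4.1.** *Assume (C.1)–(C.3) and (C.4)(i). There is a constant $C$ such that the following hold.*

*(a) With probability $1-o(n^{-1/2})$, equation (1.2) has exactly one root $\bar\beta_n$ within $n^{-1/2}\log n$ of $\beta$, and $|\bar\beta_n-\beta|\le C(\log n/n)^{1/2}$.*

*(b) There are Borel sets $Q_n\subset\mathbb R^n$ with $P((\epsilon_1,\dots,\epsilon_n)\in Q_n)\to1$ having the following property. With $P_*$-probability $1-o(n^{-1/2})$, uniformly on $Q_n$, equation (2.1) has exactly one root $\beta_n^*$ within $n^{-1/2}\log n$ of $\bar\beta_n$, and $|\beta_n^*-\bar\beta_n|\le C(\log n/n)^{1/2}$.*

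For IID errors, the studentized estimator and the modified bootstrap pivot of DL are
$$H_n=\sqrt n\,\hat\sigma_n^{-1}A_n^{1/2}(\bar\beta_n-\beta),\qquad \tilde H_n^*=\sqrt n\,\frac{\hat\sigma_n}{\tilde\sigma_n^*}\,\bar A_{2n}^{-1/2}\bar A_{1n}(\beta_n^*-\bar\beta_n),$$
where
$$\hat\sigma_n=\frac{\{n^{-1}\sum\psi^2(\bar\epsilon_i)\}^{1/2}}{n^{-1}\sum\psi'(\bar\epsilon_i)},\qquad \tilde\sigma_n^*=\frac{\{n^{-1}\sum\psi^2(\epsilon_i^*)(G_i^*-\mu)^2\}^{1/2}}{n^{-1}\sum\psi'(\epsilon_i^*)G_i^*}.$$

**Theorem 4.1.** *Let the errors be IID and assume (C.1)–(C.5).*

*(a) There are numbers $\delta_n\to0$ and polynomials $a_n^*$ such that, on $Q_n$,*
$$\sup_{B\in\mathscr B}\Big|P_*(\tilde H_n^*\in B)-\int_B\big(1+n^{-1/2}a_n^*(x)\big)\phi(x)\,dx\Big|\le\delta_nn^{-1/2}.$$
*The coefficients of $a_n^*$ are determined by the design, the first three moments of $G_1^*$, and the values of $\psi,\psi',\psi''$ at the residuals.*

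*(b)* $\displaystyle\sup_{B\in\mathscr B}\big|P_*(\tilde H_n^*\in B)-P(H_n\in B)\big|=o_p(n^{-1/2}).$

**Remark 4.1.** By Section 3, this contains Theorem 4.3 of DL. We do not need their fourth moment of $G_1^*$, their rank condition (A.2)(ii)′ or their joint Cramér conditions. The joint condition on the errors fails when $\psi'$ is constant, whereas (C.5) admits least squares.

## 5. Extension to Independent and Non-identically Distributed Errors

Without identical distributions, the pivots use the sandwich form of the variance:
$$\breve H_n=\sqrt n\,\bar A_{2n}^{-1/2}\bar A_{1n}(\bar\beta_n-\beta),\qquad \breve H_n^*=\sqrt n\,(A_{2n}^*)^{-1/2}A_{1n}^*(\beta_n^*-\bar\beta_n),$$
where
$$A_{1n}^*=\frac1n\sum x_ix_i^\top\psi'(\epsilon_i^*)G_i^*,\qquad A_{2n}^*=\frac1n\sum x_ix_i^\top\psi^2(\epsilon_i^*)(G_i^*-\mu)^2.$$

**Theorem 5.1.** *Let the errors be independent and assume (C.1)–(C.5). Then both parts of Theorem 4.1 hold with $\breve H_n$ and $\breve H_n^*$ in place of $H_n$ and $\tilde H_n^*$, and with another polynomial of the same kind.*

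Together with Proposition 4.1, this contains all three parts of Theorem 5.1 of DL.

## 6. Proofs

Throughout, $n$ is large, $\ell=\log n$ and $\lambda=\ell^6$. The positive constants $c,C$ do not depend on $n$ and may change from line to line. We write *w.h.p.* for "with probability $1-o(n^{-1/2})$". The vector $Z$ has law $\Phi$. The norm $\|f\|_j$ is the largest supremum norm of a partial derivative of $f$ of order $0,\dots,j$. In any dimension, $\chi$ is a fixed smooth even function with values in $[0,1]$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.

The first three lemmas concern a triangular array. For each $n$, let $(\xi_i,\eta_i)$, $i\le n$, be independent centered vectors in $\mathbb R^p\times\mathbb R^d$, and put
$$U=\frac1{\sqrt n}\sum\xi_i,\qquad V=\frac1n\sum\eta_i,\qquad r_i=|\xi_i|+|\eta_i|^{1/2}.$$
The hypotheses are as follows.

**(H.1)** $\operatorname{Cov}U=I$, $\ n^{-1}\sum Er_i^3=O(1)$, and $n^{-1}\sum E\,r_i^3\min(1,r_i/\sqrt n)\to0$.

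**(H.2)** $\xi_i=a_i\zeta_i$, where $\zeta_i$ is real and the pairs $(\zeta_i,\eta_i)$ are independent. The $a_i\in\mathbb R^p$ are non-random, with $n^{-1}\sum a_ia_i^\top\ge cI$ and $n^{-1}\sum|a_i|^3=O(1)$. For some fixed $i_0$ and all $i\ge i_0$, $\sup_{|t|\ge1}|Ee^{\mathrm it\zeta_i}|\le1-c$.

**(H.3)** $M=M_n$ is a smooth $p\times p$ matrix function on a fixed ball around $0\in\mathbb R^d$. It satisfies $M(0)=I$, and its derivatives up to order six are bounded uniformly in $n$.

**Lemma 6.1.** *Assume (H.1). Let $f=f_n$ be smooth, with $\|f\|_0=O(1)$ and $\|f\|_6=O(n^{1/4})$. Suppose that the derivatives of $F(u,v)=Ef(Z+u,v)$ up to order four are $O(1)$ on $\{|u|,|v|\le1\}$. Then*
$$Ef(U,V)=F(0)+n^{-3/2}\sum_iE\Big\{\tfrac16F_{uuu}(0)[\xi_i,\xi_i,\xi_i]+F_{uv}(0)[\xi_i,\eta_i]\Big\}+o(n^{-1/2}).\tag{6.1}$$
*Moreover, for every fixed $\delta>0$,*
$$|U|\le4\sqrt\ell\quad\text{and}\quad|V|\le2\delta\qquad\text{w.h.p.}\tag{6.2}$$

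*Proof.* Put $X_i=(\xi_i/\sqrt n,\eta_i/n)$ and $\rho_i=n^{-3/2}Er_i^3$, so that $\sum\rho_i=O(n^{-1/2})$. Let $Z_i$ be centered normal vectors with the covariance of $(\xi_i/\sqrt n,0)$, independent of each other and of the array. Then $\sum Z_i$ has the law of $(Z,0)$, and $E|Z_i|^j\le C\rho_i^{j/3}$ for $j\le4$.

For $z=(u,v)$ write $\langle z\rangle=|u|+|v|^{1/2}$. For smooth $g$,
$$g(y+z)=g(y)+g_u(y)u+g_v(y)v+\tfrac12g_{uu}(y)[u,u]+O(\|g\|_3\langle z\rangle^3).\tag{6.3}$$
This is Taylor's formula if $\langle z\rangle\le1$, and otherwise every term is within the error bound. The explicit terms have the same mean for $z=X_i$ as for $z=Z_i$. So the operator $\Delta_ig(y)=Eg(y+X_i)-Eg(y+Z_i)$, which commutes with differentiation, satisfies
$$\|\Delta_ig\|_j\le C\rho_i\|g\|_{j+3}\qquad(j\le3).$$
With $W_i=X_1+\dots+X_{i-1}+Z_{i+1}+\dots+Z_n$, telescoping gives
$$Ef(U,V)-F(0)=\sum_iE(\Delta_if)(W_i).$$

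We now replace a second time. Adding $Z_i$ to $W_i$ changes $Eg(W_i)$ by at most $C\rho_i^{2/3}\|g\|_2$. Replacing $X_1,\dots,X_{i-1}$ by $Z_1,\dots,Z_{i-1}$ changes it by at most a further $Cn^{-1/2}\|g\|_3$. Thus $|Eg(W_i)-Eg(Z,0)|\le Cn^{-1/3}\|g\|_3$. Taking $g=\Delta_if$ and summing, we get
$$Ef(U,V)-F(0)=\sum_i\{EF(X_i)-EF(Z_i)\}+O(n^{-5/6}\|f\|_6).$$

Expand $F$ at $0$ as in (6.3), keeping also the terms $\frac16F_{uuu}(0)[u,u,u]$ and $F_{uv}(0)[u,v]$. The remainder is now $O(\langle z\rangle^3\min(1,\langle z\rangle))$. The old terms cancel in expectation, and the new ones have mean zero at $z=Z_i$. The expected remainders sum to $o(n^{-1/2})$, by (H.1) and $\sum\rho_i^{4/3}=O(n^{-2/3})$. This proves (6.1).

For (6.2), take $f(u,v)=1-\chi\big(u/(2\sqrt\ell)\big)\chi(v/\delta)$. Then $\|f\|_6=O(1)$, and $F(0)$ and the derivatives in (6.1) are $O(P(|Z|\ge2\sqrt\ell))=O(n^{-1})$. Hence $Ef(U,V)=o(n^{-1/2})$. ∎

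Under (H.3), replace $M(v)$ by $M(v\chi(v/\delta))$ with $\delta$ small and fixed. By (6.2), this leaves $M(V)$ unchanged w.h.p. We may therefore assume that $M$ is defined on all of $\mathbb R^d$, with $\|M\|_6=O(1)$ and $|M(v)-I|\le1/2$.

**Lemma 6.2.** *Assume (H.1)–(H.3). On an enlarged probability space there are $\tilde\eta_i$ such that the pairs $(\xi_i,\tilde\eta_i)$ are independent, centered and satisfy (H.1). With $\tilde V=n^{-1}\sum\tilde\eta_i$ and $\tilde T=M(\tilde V)U$, they also satisfy:*

*(a) $n^{-1}\sum E\,\xi_i(\eta_i-\tilde\eta_i)^\top\to0$;*

*(b) $|\tilde T-M(V)U|\le Cn^{-1/2}/\ell$ w.h.p.;*

*(c) $\sup_{|t|\ge\lambda}|Ee^{\mathrm it^\top\tilde T}|\le Ce^{-c\ell^2}$.*

*Proof.* For a constant $L\ge2$, let $\mathcal I=\{i\ge i_0:|a_i|^3+Er_i^3\le L\}$. At most $i_0+Cn/L$ indices lie outside $\mathcal I$. By Hölder's inequality, they contribute at most $C(i_0/n+1/L)^{1/3}$ to $n^{-1}\sum|a_i|^2$. For $i\in\mathcal I$, let $\varphi_i$ be the characteristic function of $\zeta_i$ given $r_i\le L$. It differs from the unconditional one by at most $2P(r_i>L)\le2L^{-2}$. We can therefore fix $L$ so large that
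$$\sum_{i\in\mathcal I}a_ia_i^\top\ge cnI,\qquad \sup_{|t|\ge1}|\varphi_i(t)|\le1-c\quad(i\in\mathcal I).$$
For integers $j$, the inequality $1-\cos jx\le j^2(1-\cos x)$ gives $1-|\varphi_i(jt)|^2\le j^2(1-|\varphi_i(t)|^2)$. Taking $j=\lceil1/|t|\rceil$, we obtain
$$|\varphi_i(t)|\le\exp\{-c\min(t^2,1)\}\qquad(t\in\mathbb R,\ i\in\mathcal I).\tag{6.4}$$

Toss independent coins with success probability $1/\lambda$, independently of the array. Let $J_i=1$ if the $i$th toss succeeds, $i\in\mathcal I$ and $r_i\le L$. Let $J_i=0$ otherwise. Define
$$\tilde\eta_i=(1-J_i)\eta_i+E(J_i\eta_i).$$
Since $|\tilde\eta_i-\eta_i|\le2L^2$, condition (H.1) persists. Also $E\xi_i(\eta_i-\tilde\eta_i)^\top=EJ_i\xi_i\eta_i^\top=O(1/\lambda)$, which gives (a).

Recall Bernstein's inequality. If independent centered variables are bounded by $b$ and have total variance at most $s^2$, their sum exceeds $x$ in modulus with probability at most $2\exp\{-x^2/(2s^2+2bx/3)\}$. Apply it to the centered entries of $J_i\eta_i$ and $J_ia_ia_i^\top$, with $b=C$, $s^2=Cn/\lambda$ and $x=\sqrt n/\ell^2$. Since $EJ_i\ge1/(2\lambda)$ on $\mathcal I$, outside an event of probability $Ce^{-c\ell^2}$ we have
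$$|V-\tilde V|\le Cn^{-1/2}\ell^{-2},\qquad \sum J_ia_ia_i^\top\ge c\,(n/\lambda)I.\tag{6.5}$$
The first bound and (6.2) give (b).

For (c), condition on all the $J_i$ and on the pairs $(\zeta_i,\eta_i)$ with $J_i=0$. This fixes $\tilde V$. The $\zeta_i$ with $J_i=1$ remain independent, with characteristic functions $\varphi_i$. Moreover $t^\top\tilde T=s^\top U$, where $s=M(\tilde V)^\top t$ is fixed and $|s|\ge\lambda/2$. By (6.4), the conditional characteristic function has modulus at most
$$\exp\Big\{-c\sum_iJ_i\min\Big(\frac{(s^\top a_i)^2}n,1\Big)\Big\}\le\exp\Big\{-c\min\Big(\frac{|s|^2}n,\frac1{L^2}\Big)\sum_iJ_i\frac{(s^\top a_i)^2}{|s|^2}\Big\}.$$
When (6.5) holds, this is at most $e^{-c\lambda}$. Taking expectations proves (c). ∎

**Lemma 6.3.** *Assume (H.1)–(H.3), and let $|T-M(V)U|\le n^{-1/2}/\ell$ w.h.p. Put $\Gamma_i=M'(0)[\eta_i]$ and*
$$\pi_n(x)=\frac1n\sum_iE\Big\{\tfrac16(\xi_i^\top x)^3-\tfrac12|\xi_i|^2\xi_i^\top x+(x^\top\Gamma_ix-\operatorname{tr}\Gamma_i)\,\xi_i^\top x-\xi_i^\top\Gamma_ix\Big\}.\tag{6.6}$$
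*Let $\Psi_n$ be the signed measure with density $(1+n^{-1/2}\pi_n)\phi$. Then*
$$\sup_{B\in\mathscr B}|P(T\in B)-\Psi_n(B)|=o(n^{-1/2}).$$

*Proof.* The polynomial $\pi_n$ has bounded coefficients. It is odd, so $\Psi_n(\mathbb R^p)=1$. A set and its complement have the same boundary, so we may take $\mathscr B$ closed under complements. It then suffices to prove $P(T\in B)\ge\Psi_n(B)-o(n^{-1/2})$ for an arbitrary sequence $B=B_n\in\mathscr B$.

*Smoothing the set.* By Lemma 6.2(b), $|T-\tilde T|\le\varepsilon$ w.h.p., where $\varepsilon=Cn^{-1/2}/\ell$. Take a fixed smooth probability density supported in the unit ball, and rescale it to radius $\varepsilon$. Let $h$ be its convolution with the indicator of
$$\{x\in B:\ |x|\le\ell,\ \operatorname{dist}(x,\partial B)>2\varepsilon\}.$$
Then $0\le h\le1$, and $h(\tilde T)\le1_B(T)$ w.h.p. Also $h=1_B$ outside $A=(\partial B)^{4\varepsilon}\cup\{|x|>\ell-1\}$. By Cauchy–Schwarz and (3.1),
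$$|\Psi_n|(A)\le\Phi(A)+Cn^{-1/2}\Phi(A)^{1/2}=o(n^{-1/2}).$$
It remains to prove
$$Eh(\tilde T)=\int h\,d\Psi_n+o(n^{-1/2}).\tag{6.7}$$

*Removing high frequencies.* Let $h_0$ have Fourier transform $\hat h(t)\chi(t/\lambda)$, and put $h_1(x)=h_0(x)\chi(x/\ell)$. The function $h_0$ is the convolution of $h$ with a fixed Schwartz function at scale $1/\lambda$. Hence $\|h_0\|_j+\|h_1\|_j\le C\lambda^j$ for $0\le j\le6$.

Let $\nu$ be either $\Psi_n$ or the law of $\tilde T$. Its Fourier transform is $O(e^{-c\ell^2})$ on $|t|\ge\lambda$, by inspection or by Lemma 6.2(c). Since $\int|\hat h|\le C(\ell/\varepsilon)^p\le n^p$, Fourier inversion gives $\int(h-h_0)\,d\nu=o(n^{-1/2})$. Also $|\nu|(|x|>\ell)=o(n^{-1/2})$, by inspection or by (6.2). So it suffices to prove (6.7) with $h_1$ in place of $h$.

*Applying Lemma 6.1.* The function $f(u,v)=h_1(M(v)u)$ is $O(1)$ and vanishes for $|u|>4\ell$. Thus $\|f\|_6\le C(\lambda\ell)^6$. A change of variables gives
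$$F(u,v)=\int h_1(x)\,\frac{\phi(M(v)^{-1}x-u)}{\det M(v)}\,dx.$$
For $|u|\le1$, the $(u,v)$-derivatives of this normal density up to order four are bounded by $Ce^{-c|x|^2}$. Those of $F$ are therefore $O(1)$, and (6.1) applies to the array $(\xi_i,\tilde\eta_i)$. Differentiating the density at $(0,0)$ produces exactly (6.6), with $\tilde\eta_i$ in place of $\eta_i$. The first two terms come from $F_{uuu}$ and the others from $F_{uv}$. By Lemma 6.2(a), returning to $\eta_i$ changes the coefficients by $o(1)$. This proves (6.7). ∎

We now turn to the regression model, and treat two settings at once:

| Setting | $e_i$ | $g_i$ | $w_i$ | $\theta$ |
|---|---|---|---|---|
| Sample | $\epsilon_i$ | $1$ | $1$ | $t-\beta$ |
| Bootstrap | $\bar\epsilon_i$ | $G_i^*/\mu$ | $G_i^*/\mu-1$ | $t-\bar\beta_n$ |

Let $z_i=1$ for Theorem 4.1, and $z_i=x_ix_i^\top$ otherwise. Define
$$R(\theta)=\frac1n\sum g_ix_i\psi(e_i-x_i^\top\theta),\qquad D=-R'(0),$$
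$$\tau(\theta)=\frac1n\sum g_iz_i\psi'(e_i-x_i^\top\theta),\qquad S(\theta)=\frac1n\sum w_i^2z_i\psi^2(e_i-x_i^\top\theta).$$
Both estimating equations read $R(\theta)=0$. Let the vector $Y_i$ list all products of a monomial in $x_i$ of degree at most three with one of
$$g_i\psi(e_i),\quad g_i\psi'(e_i),\quad g_i\psi''(e_i),\quad w_i^2\psi^2(e_i),\quad w_i^2\psi(e_i)\psi'(e_i),$$
followed by $g_iK_i(e_i)$ and $w_i^2K_i(e_i)$. Then $|Y_i|\le C(1+w_i^2)K_i(e_i)$. Each of $R(0)$, $D$, $R''(0)$, $\tau(0)$, $\tau'(0)$, $S(0)$ and $S'(0)$ is a fixed linear function of $\bar Y=n^{-1}\sum Y_i$.

Fix $\gamma>0$ with $(1-2\gamma)q>3/2$, and put $\kappa=2n^{-\gamma}\ell$. The last lemma is deterministic.

**Lemma 6.4.** *Assume (C.1). Suppose that $\max_iK_i(e_i)\le2n^{1-2\gamma}$, that $\bar Y$, $D^{-1}$ and $S(0)^{-1}$ are $O(1)$, and that $R(0)=O(\sqrt{\ell/n})$. Then $R$ has exactly one zero $\hat\theta$ in the ball $|\theta|\le\ell/\sqrt n$. It satisfies $\hat\theta=O(\sqrt{\ell/n})$ and*
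$$\sqrt n\,S(\hat\theta)^{-1/2}\tau(\hat\theta)\,\hat\theta=\mathcal M(\bar Y)\sqrt n\,R(0)+O(\kappa^\alpha\ell n^{-1/2}),\tag{6.8}$$
*where, with $\theta_1=D^{-1}R(0)$,*
$$\mathcal M(\bar Y)=\big\{S(0)+S'(0)[\theta_1]\big\}^{-1/2}\big\{\tau(0)+\tau'(0)[\theta_1]\big\}\big\{I+\tfrac12D^{-1}R''(0)[\theta_1,\cdot\,]\big\}D^{-1}.$$

*Proof.* Suppose $k(e)|h|\le\kappa$. With the functions on the right evaluated at $e$, (C.1) gives
$$\begin{aligned}\psi''(e-h)&=\psi''+O(\kappa^\alpha),\\ \psi'(e-h)&=\psi'-h\psi''+O(\kappa^\alpha|h|),\\ \psi(e-h)&=\psi-h\psi'+\tfrac12h^2\psi''+O(\kappa^\alpha h^2),\\ \psi^2(e-h)&=\psi^2-2h\psi\psi'+O(\kappa k^2|h|).\end{aligned}\tag{6.9}$$
The last line follows by squaring $\psi-h\psi'+O(k^2h^2)$ and using $|\psi|,|\psi'|\le k$.

In the ball, $k(e_i)|x_i^\top\theta|\le K_i(e_i)^{1/2}|\theta|\le\kappa$, so (6.9) applies to every summand. The averages of $g_iK_i(e_i)$ and $w_i^2K_i(e_i)$ are coordinates of $\bar Y$, hence bounded. Therefore
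$$R(\theta)=R(0)-D\theta+\tfrac12R''(0)[\theta,\theta]+O(\kappa^\alpha|\theta|^2),\qquad R'(\theta)=-D+O(|\theta|),$$
and $\tau$ and $S$ differ from their linearizations at $0$ by $O(\kappa^\alpha|\theta|)$.

The map $\theta\mapsto\theta+D^{-1}R(\theta)$ thus has Lipschitz constant at most $1/2$ on the ball, and it sends $0$ to $\theta_1=O(\sqrt{\ell/n})$. So it maps the ball into itself and has a unique fixed point $\hat\theta$, with $|\hat\theta|\le2|\theta_1|$. As a limit of iterates, $\hat\theta$ is measurable.

The expansion of $R$ gives first $\hat\theta=\theta_1+O(\ell/n)$, and then
$$\hat\theta=\theta_1+\tfrac12D^{-1}R''(0)[\theta_1,\theta_1]+O(\kappa^\alpha\ell/n).$$
Likewise, $S(\hat\theta)$ and $\tau(\hat\theta)$ differ from their linearizations evaluated at $\theta_1$ by $O(\kappa^\alpha\sqrt{\ell/n})$. The inverse square root is Lipschitz on compact sets of positive definite matrices, so multiplying these estimates gives (6.8). ∎

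### 6.1. Proof of Proposition 4.1

In the bootstrap setting, $E$ and "w.h.p." will refer to $P_*$. In either setting put
$$b_i=w_ix_i\psi(e_i),\qquad \Omega=\frac1n\sum Eb_ib_i^\top,\qquad \xi_i=\Omega^{-1/2}b_i,\qquad \eta_i=Y_i-EY_i.$$
Then $Eb_i=0$ and
$$\sqrt n\,R(0)=\Omega^{1/2}U,\qquad \bar Y=E\bar Y+V.\tag{6.10}$$
In the bootstrap, the first identity uses $\sum x_i\psi(\bar\epsilon_i)=0$. We check three facts in each setting:

1. $E\bar Y$ is bounded, and $\Omega$, $ED$, $E\tau(0)$ and $ES(0)$ have bounded inverses.
2. Condition (H.1) holds.
3. $\max_iK_i(e_i)\le2n^{1-2\gamma}$ w.h.p.

Given these, (6.10) and (6.2) with a small $\delta$ show that the hypotheses of Lemma 6.4 hold w.h.p. This proves the proposition.

*The sample.* Write $K_i=K_i(\epsilon_i)$. We have $\Omega=A_{2n}$ and $ED=A_{1n}$. The pair $(E\tau(0),ES(0))$ equals $(A_{1n},A_{2n})$, or $(E\psi'(\epsilon_1),E\psi^2(\epsilon_1))$ in the case of Theorem 4.1. So fact 1 follows from (C.2) and (C.3). Since $r_i^2\le C(K_i+EK_i)$, we have $n^{-1}\sum Er_i^{2q}=O(1)$ with $2q>3$, which gives fact 2. Fact 3 follows from Markov's inequality:
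$$P\big(\max_iK_i>n^{1-2\gamma}\big)\le Cn^{1-(1-2\gamma)q}=o(n^{-1/2}).$$

*The sets $Q_n$.* Let $\Theta_i(e)$ be the vector of entries of $Y_i$ and $b_iY_i^\top$, evaluated at $(e_i,g_i,w_i)=(e,1,1)$. Then $|\Theta_i(e)|\le CK_i(e)^{3/2}$. Define
$$m_n=\frac1n\sum E\Theta_i(\epsilon_i),\qquad \hat m_n=\frac1n\sum\Theta_i(\bar\epsilon_i).$$
W.h.p., (6.9) applies for all $i$ with $e=\epsilon_i$ and $h=x_i^\top(\bar\beta_n-\beta)$. Passing from $\epsilon_i$ to $\bar\epsilon_i$ then changes $\psi$, $\psi'$ and $\psi''$ by $O(\kappa)$, $O(\kappa k(\epsilon_i))$ and $O(\kappa^\alpha)$ respectively. Hence
$$|K_i(\bar\epsilon_i)-K_i|\le C\kappa^\alpha K_i,\qquad|\Theta_i(\bar\epsilon_i)-\Theta_i(\epsilon_i)|\le C\kappa^\alpha K_i^{3/2}.$$
The variables $K_i^{3/2}$ and $\Theta_i(\epsilon_i)$ have bounded average moments of order $2q/3>1$. They therefore obey the weak law of large numbers (truncate at $n^{1/4}$ and use Chebyshev's inequality). So there are Borel sets $Q_n$, of probability tending to one, on which $\bar\beta_n$ solves (1.2) and, uniformly,
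$$\max_iK_i(\bar\epsilon_i)\le2n^{1-2\gamma},\qquad\frac1n\sum K_i(\bar\epsilon_i)^{3/2}\le C,\qquad\hat m_n-m_n\to0.\tag{6.11}$$

*The bootstrap.* Fix an arbitrary sequence of error vectors in $Q_n$. The constants below do not depend on this sequence, and a limit proved along every such sequence is uniform on $Q_n$.

Fact 3 is part of (6.11). The entries of $E\bar Y$ are entries of $\hat m_n$, some multiplied by the constant $Ew_1^2>0$. In particular $ED$, $E\tau(0)$, $\Omega/Ew_1^2$ and $ES(0)/Ew_1^2$ are within $o(1)$ of their values in the sample setting, which gives fact 1. Finally, $r_i\le CK_i(\bar\epsilon_i)^{1/2}(1+|w_i|)$. By (6.11) and (C.4)(i), $n^{-1}\sum Er_i^3=O(1)$ and
$$\frac1n\sum E\,r_i^3\min(1,r_i/\sqrt n)\le CE\Big[(1+|w_1|)^3\min\{1,n^{-\gamma}(1+|w_1|)\}\Big].$$
The right side tends to zero by dominated convergence, which gives fact 2. ∎

### 6.2. Proof of Theorems 4.1 and 5.1

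By (C.4)(ii), the bootstrap weights satisfy
$$Eg_i=Ew_i^2=Ew_ig_i=Ew_i^3=1.\tag{6.12}$$

*The expansions.* Each of the four pivots equals $\sqrt n\,NS(\hat\theta)^{-1/2}\tau(\hat\theta)\hat\theta$, where
$$N=\Omega^{-1/2}\,(ED)\,\{E\tau(0)\}^{-1}\{ES(0)\}^{1/2}.$$
Indeed, $N=A_n^{1/2}$ for $H_n$, $N=\hat\sigma_n\bar A_{2n}^{-1/2}\bar A_{1n}$ for $\tilde H_n^*$, and $N=I$ for $\breve H_n$ and $\breve H_n^*$. The factor $\mu$ cancels in $S^{-1/2}\tau$. By (6.8) and (6.10), the pivot is w.h.p. within $n^{-1/2}/\ell$ of $M(V)U$, where
$$M(v)=N\,\mathcal M(E\bar Y+v)\,\Omega^{1/2}.$$

Since $ER(0)=0$, the vector $\theta_1$ vanishes at $v=0$, and so $M(0)=I$. The function $\mathcal M$ is built from sums, products, inverses and an inverse square root. Fact 1 therefore gives (H.3). Condition (H.2) holds with

- $a_i=\Omega^{-1/2}x_i$ and $\zeta_i=\psi(\epsilon_i)$ in the sample, by (C.2), (C.3) and (C.5);
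- $a_i=\Omega^{-1/2}x_i\psi(\bar\epsilon_i)$ and $\zeta_i=w_i$ in the bootstrap, by (6.11), (C.4)(iii) and $n^{-1}\sum a_ia_i^\top=I$.

Lemma 6.3 now expands the law of each pivot with error $o(n^{-1/2})$, uniformly on $Q_n$ in the bootstrap case.

*The comparison.* The vector $Y_i$ contains the entries of $b_ib_i^\top$, and $E\xi_i\eta_i^\top=\Omega^{-1/2}Eb_iY_i^\top$. Also, $\Omega$ and $M'(0)$ are functions of $E\bar Y$. Hence the coefficient vector of (6.6) has the form $\Pi(m)$, where
$$m=\frac1n\sum E\big(Y_i,\ b_iY_i^\top\big).$$
For either choice of $z_i$, the function $\Pi$ is the same for all $n$ and for both settings. It is continuous wherever $ER(0)=0$, $ED$ and $E\tau(0)$ are invertible, and $\Omega$ and $ES(0)$ are positive definite. By facts 1 and 2, $m$ stays in a fixed compact subset of this set.

In the sample, $m=m_n$. In the bootstrap, each entry of $(Y_i,b_iY_i^\top)$ is the corresponding entry of $\Theta_i(\bar\epsilon_i)$ times one of $g_i$, $w_i^2$, $w_ig_i$, $w_i^3$. By (6.12), $m=\hat m_n$.

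This proves part (a) of both theorems, with $a_n^*$ the polynomial whose coefficients are $\Pi(\hat m_n)$. On $Q_n$, the supremum in part (b) is at most
$$Cn^{-1/2}\,|\Pi(\hat m_n)-\Pi(m_n)|+o(n^{-1/2}).$$
By (6.11) and uniform continuity, this is $o(n^{-1/2})$. Since the probability of $Q_n$ tends to one, part (b) follows. ∎

## 7. Conclusion

Second order correctness of the modified perturbation bootstrap follows from one expansion for statistics of the form $M(V)U$, together with the identities (6.12). Deleting a sparse set of bounded terms from $V$ makes that expansion elementary, and confines Cramér's condition to the score and the weight. The proof also shows what the studentization of Das and Lahiri achieves. With $G_i^*$ attached to $\psi'$ and $(G_i^*-\mu)^2$ attached to $\psi^2$, every moment in the $n^{-1/2}$ term is replaced by its empirical counterpart, whether or not the errors are identically distributed.
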